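\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:\ }}{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\Sweep}{\mbox{\ttfamily Sweep}}

\begin{document}

\title{A Simpler Analysis of One-Clock Priced Timed Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hansen, Ibsen-Jensen, and Miltersen proved that a one-clock priced timed game with $n$ states and $m$ actions can be solved in time $m12^n n^{O(1)}$. We give a short, self-contained proof, which also lowers the base from $12$ to $8$. Their analysis follows a run of strategy iteration and counts potential matrices. Ours looks only at the slopes of the value functions: a time interval can be cut in three so that one more function is affine on each outer part, and one slope is missing from the middle part. The correctness of the algorithm and the treatment of guards and resets all follow from one standard fact, that the value is the greatest solution of the optimality equations.
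\end{abstract}

\section{Introduction}

Priced timed games model the control of a real-time system at least cost against a hostile environment \cite{ABM04,BCFL04}. With a single clock they can be solved exactly. This paper gives a new proof of the best known bound on the time needed in terms of the numbers of states and actions, due to Hansen, Ibsen-Jensen, and Miltersen \cite{HIM13}.

\head{Informal description of priced timed games.}
Two players move a token on a graph with $n$ {\em states} and $m$ arcs, called {\em actions}. The owner of the current state waits for a while and then takes an action. Waiting is charged at the {\em rate} of the state, and each action has a {\em cost}; both are non-negative. Player~1 wants to reach a terminal state at small total cost, and Player~2 opposes this. In a one-clock priced timed game (PTG), an action may be taken only while the clock lies in its {\em guard}, an interval, and it may {\em reset} the clock. A {\em simple} priced timed game (SPTG) has a deadline, but no other guards and no resets.

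\head{Values and event points.}
The value of a state is a piecewise affine function of the clock. A game is {\em solved} once the segments of all these functions have been listed. In an SPTG, the times at which some value function bends are the {\em event points}. They cut time into $L$ pieces, and the main difficulty is to bound $L$.

\head{Example.}
State 1 belongs to Player~2, has rate $2$, and has a free action to the terminal state. State 2 belongs to Player~1, has rate $3$, and has a free action to state 1 and an action of cost $1$ to the terminal state. State 3 belongs to Player~2, has rate $1$, and has a free action to state 2. With time $t\le 1$ left, the values are $2t$, $\min(2t,1)$, and $\min(2t,t+\frac12)$. The vector of slopes changes from $(2,2,2)$ to $(2,0,1)$ at $t=\frac12$, so $L=2$.

\subsection{Contributions}

We prove the following, in the unit-cost real RAM model used in \cite{HIM13}. Here $A_k$ is the set of actions of state $k$.
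\begin{enumerate}
\item\label{c:count} {\em Every SPTG has $L\le\min\{8^n,\prod_k(|A_k|+1)\}$.} The bound in \cite{HIM13} has $12^n$ in place of $8^n$. The proof is as follows. On a given time interval, consider the value functions that are not affine, and their least slope. Wherever this slope occurs, one of these functions has it all the way to one end of the interval. Cutting off the two ends leaves a middle part from which the slope is absent, and Pascal's rule solves the resulting recurrence.
\item\label{c:sptg} {\em Every SPTG can be solved in time $O(n\log n+(m+n)L)$.} We use the sweep of \cite{HIM13}, without infinitesimals, and verify its output against the optimality equations.
\item\label{c:ptg} {\em Every PTG can be solved in time $m8^n n^{O(1)}$}, after an $O(m\log m)$ preprocessing step. This step sorts the guards and discards dominated parallel actions; it is also needed in \cite{HIM13}, where it is left implicit.
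\end{enumerate}
Strategy iteration, potential matrices, and the chain of reductions between subclasses of PTGs are not needed. Neither is the theorem of \cite{BLMR06} on values and positional strategies, on which \cite{HIM13} relies. Apart from standard priority queues, we use no outside result.

\subsection{History of problem and related research}

Bouyer, Larsen, Markey, and Rasmussen \cite{BLMR06} solved PTGs in triply exponential time, and Rutkowski \cite{Rut11} reduced the time to $2^{O(n^2+m)}$. Both recurse on a state of least rate, and our attention to the least slope comes from there. Their recursion modifies the game and solves it repeatedly, while ours only subdivides time.

The closest work is \cite{HIM13}. The sweep and the plan of the reduction to SPTGs are taken from it; the division of time at the endpoints of guards goes back to \cite{LMS04,BLMR06}. The potential in \cite{HIM13} gives priority to low rates and counts the states of the two players with opposite signs. Lemma~\ref{lem:least} below can be read as a direct form of the monotonicity behind that potential. The description of values as a greatest fixed point is well known (see \cite{BGHM17,MPR25}), and the version of Dijkstra's algorithm that we use is due to Khachiyan {\em et al.} \cite{KBBEGRZ08}. We include the short proofs of both.

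Fearnley, Ibsen-Jensen, and Savani \cite{FIS20} showed that $L$ can be of order $2^{n/2}$ and that the problem is PSPACE-hard. Brihaye {\em et al.} \cite{BGHLM22} allow negative weights in SPTGs and obtain bounds that are pseudo-polynomial in the weights. Both papers quote $12^n$ as the known bound in terms of $n$, and we know of no earlier proof of a bound $2^{O(n)}$ other than that of \cite{HIM13}.

\subsection{Organization of paper}

Section~\ref{sec:priced} treats games without time, Section~\ref{sec:simple} treats SPTGs, and Section~\ref{sec:ptg} adds guards and resets. Contributions \ref{c:count}, \ref{c:sptg}, and \ref{c:ptg} are Theorems \ref{thm:count}, \ref{thm:sptg}, and \ref{thm:ptg}, respectively.

\section{Priced games}\label{sec:priced}

We allow infinitely many states and actions here, so that timed games are a special case.

\head{Formal definition of priced games.}
A {\em priced game} has a set of states $S=S_1\cup S_2$, where Player~$i$ owns $S_i$, and a terminal state $\bot\notin S$. Each state $k$ has a non-empty set $A_k$ of actions. Action $j$ has a cost $c_j\in[0,\infty]$ and a destination $d(j)\in S\cup\{\bot\}$. The owner of the current state chooses the next action, possibly depending on the history. Player~1 pays the sum of the costs if the play reaches $\bot$, and $\infty$ otherwise. The upper value $\overline v_k$ is the infimum over strategies of Player~1 of the supremum over strategies of Player~2 of the payment, starting from $k$. The lower value $\underline v_k\le\overline v_k$ is defined in the opposite order.

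\head{Optimality equations.}
Let $f\colon S\to[0,\infty]$, and always put $f_\bot=0$. The {\em worth} of action $j$ under $f$ is $c_j+f_{d(j)}$. Let $(Bf)_k$ be the infimum of the worths of the actions in $A_k$ if $k\in S_1$, and their supremum if $k\in S_2$. The operator $B$ is monotone.

\begin{lemma}\label{lem:greatest}
The upper and lower values coincide. Their common value $v$ satisfies $v=Bv$, and every $f$ with $f\le Bf$ satisfies $f\le v$.
\end{lemma}
\begin{proof}
Let $f\le Bf$ and $\lambda<f_k$. Starting from $k$, Player~2 can keep the cost paid so far, plus $f$ at the current state, above $\lambda$: every action of Player~1 preserves this, and so does some action of Player~2. Thus every play costs more than $\lambda$, and $f\le\underline v$.

Next let $\lambda>(B\overline v)_k$. Player~1 can ensure that the first action $j$ has $c_j+\overline v_{d(j)}<\lambda$, and then continue so as to pay at most $\lambda$ in all. Hence $\overline v\le B\overline v$, and the first paragraph gives $\overline v\le\underline v$. Finally, $v\le Bv$ implies $Bv\le B(Bv)$, so $Bv\le v$.
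\end{proof}

In particular, the values depend only on $B$. So actions with the same source and destination may be {\em merged} into one, whose cost is the infimum or supremum of theirs, according to the owner.

\begin{lemma}\label{lem:local}
Let $U\subseteq S$. Form a game on $U$ by redirecting each action $j$ that leaves $U$ to $\bot$, at cost $c_j+v_{d(j)}$. Its values $v'$ agree with $v$ on $U$.
\end{lemma}
\begin{proof}
The restriction of $v$ solves the equations of the new game, so $v\le v'$ on $U$. Extend $v'$ by $v$ outside $U$. Then $Bv'=v'$ on $U$, and $Bv'\ge Bv=v'$ elsewhere. Hence $v'\le v$.
\end{proof}

\begin{lemma}[Khachiyan {\em et al.} \cite{KBBEGRZ08}]\label{lem:dijkstra}
The values of a priced game with $n$ states and $m$ actions can be computed in time $O(m+n\log n)$. Moreover, the states of finite value can be listed, after $\bot$, so that each such state $k$ has an action $j$ to an earlier state with $v_k=c_j+v_{d(j)}$, and all their actions belonging to Player~2 lead to earlier states.
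\end{lemma}
\begin{proof}
Start with $u=\infty$ on $S$ and with only $\bot$ listed. While some unlisted state has $(Bu)_k<\infty$, choose one for which this number is least, set $u_k=(Bu)_k$, and list it. Fibonacci heaps \cite{FT87} give the time bound. The list has the stated properties with $u$ in place of $v$. As costs are non-negative, the assigned numbers are non-decreasing, so later assignments do not change $(Bu)_k$ for a listed $k$. At the end, therefore, $u=Bu$, and $u\le v$. Induction along the list, using $v=Bv$, gives $v\le u$.
\end{proof}

We call such a list a {\em Dijkstra order}. An {\em exit} is an added action to $\bot$.

\section{Simple priced timed games}\label{sec:simple}

\head{Playing an SPTG.}
An SPTG has finitely many states and actions as above, a horizon $T>0$, and for each state $k$ a rate $r_k\in[0,\infty)$ and a {\em final cost} $w_k\in[0,\infty]$. The set $A_k$ may be empty. We let the clock count down. In the configuration $(k,t)$, where $0<t\le T$ is the time left, the owner of $k$ has two kinds of {\em moves}:
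\begin{itemize}
\item the move $(j,s)$, for $j\in A_k$ and $0<s\le t$, costs $r_k(t-s)+c_j$ and leads to $(d(j),s)$;
\item the {\em final move} costs $r_kt+w_k$ and ends the play.
\end{itemize}
Reaching $\bot$ also ends the play. This is a priced game on the configurations, and we write $v_k(t)$ for its values. The SPTGs of \cite{HIM13} have $T=1$ and no final moves, and allow actions at $t=0$. By Lemma~\ref{lem:local} and merging, they are the special case in which $w$ is the value vector of the game without time.

\head{The initial game.}
Let $G_0$ be the finite priced game with the same states and actions and an exit of cost $w_k$ at each state $k$. Let $a$ be its value vector. As rates are non-negative, the function $f_k(t)=a_k$ satisfies $f\le Bf$ in the SPTG, so $v_k(t)\ge a_k$. We delete the states with $a_k=\infty$, the actions into them, and the actions of infinite cost. At the remaining states this removes only actions of Player~1 of infinite worth, so no remaining value changes. From now on $a$ is finite.

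\subsection{Solving SPTGs}

\head{Gaps and the slope game.}
Given a finite vector $y$ indexed by the states, the {\em gap} of $j\in A_k$ is
\[
c_j+y_{d(j)}-y_k\quad\text{if }k\in S_1,
\qquad\qquad
y_k-c_j-y_{d(j)}\quad\text{if }k\in S_2 .
\]
An action is {\em tight} if its gap is zero. At $y=a$ all gaps are non-negative. The {\em slope game} at $y$ consists of the tight actions, now at cost $0$, and an exit of cost $r_k$ at each state $k$. Its values are finite: the actions of Player~2 descend in the Dijkstra order of $G_0$, so the play ends if Player~1 exits at the first opportunity.

\head{The algorithm \Sweep.}
Put $t_0=0$ and $f(0)=a$. For $i=1,2,\dots$, as long as $t_{i-1}<T$:
\begin{enumerate}
\item Compute the value vector $b^i$ of the slope game at $f(t_{i-1})$.
\item Set $f(t)=f(t_{i-1})+(t-t_{i-1})b^i$ on $[t_{i-1},t_i]$, where $t_i\le T$ is as large as possible subject to all gaps at $f(t)$ remaining non-negative.
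\end{enumerate}
We call $[t_{i-1},t_i]$ {\em piece} $i$, and $b^i_k$ the {\em slope} of $k$ on it. The slope of $\bot$ is $0$.

\begin{lemma}\label{lem:pieces}
Every piece has positive length, and consecutive pieces have different slope vectors. On piece $i$ the following hold.
\begin{itemize}
\item[\rm(P1)] All gaps are non-negative. Also, $b^i_k\le r_k$ for $k\in S_1$, and $b^i_k\ge r_k$ for $k\in S_2$.
\item[\rm(P2)] The states can be ordered, with $\bot$ first, so that all actions of Player~2 lead to earlier states, and each state $k$ either {\em waits}, meaning that $b^i_k=r_k$, or {\em follows} an action that leads to an earlier state and is tight throughout the piece.
\end{itemize}
\end{lemma}
\begin{proof}
The equations of the slope game give the inequalities on $b^i$, and show that the gap of an action tight at $t_{i-1}$ does not decrease on piece $i$. Hence $t_i>t_{i-1}$. If $t_i<T$, some gap decreases to zero at $t_i$. It does not decrease on the next piece, so $b^{i+1}\ne b^i$.

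For (P2), order the states by $f_k(t_{i-1})$, breaking ties by a Dijkstra order of the slope game. A tight action that descends in the Dijkstra order also descends in the new order, since $c_j\ge0$. A non-tight action of Player~2 leads to a state with strictly smaller $f$. Finally, Lemma~\ref{lem:dijkstra} gives each state either its exit, with $b^i_k=r_k$, or a tight descending action with $b^i_k=b^i_{d(j)}$. The latter stays tight.
\end{proof}

For each piece, fix such an order and one such choice for each state. A state that follows an action has the slope of its destination. So the choices determine $b^i$, and every slope is $0$ or a rate.

\begin{theorem}\label{thm:correct}
If \Sweep{} terminates, then $f=v$ on $(0,T]$.
\end{theorem}
\begin{proof}
We first show that $f=Bf$, which gives $f\le v$. For $k\in S_1$, (P1) and the equations of $G_0$ give
\[
f_k(t)\le r_k(t-s)+f_k(s)\le r_k(t-s)+c_j+f_{d(j)}(s),
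\qquad
f_k(t)\le r_kt+a_k\le r_kt+w_k ,
\]
and for $k\in S_2$ the inequalities are reversed. So no move is better for its owner than $f_k(t)$. To match $f_k(t)$, take the least $s\in[0,t]$ such that $f_k$ has slope $r_k$ throughout $(s,t)$. If $s>0$, then $k$ follows some action $j$ just below $s$, and the move $(j,s)$ is worth $f_k(t)$. If $s=0$, then either $a_k=w_k$, and the final move is worth $f_k(t)$, or some $j\in A_k$ is tight at $0$, and the worth of $(j,s')$ tends to $f_k(t)$ as $s'\downarrow0$.

For the reverse inequality, let $\rho$ be the largest rate. Suppose that Player~1 plays at once the actions supplied by Lemma~\ref{lem:dijkstra} for $G_0$, using the final move in place of an exit. Every move then descends in the Dijkstra order. From $(k,t)$, the action costs and the final cost total at most $a_k$, and waiting costs at most $\rho t$. As $f$ is non-decreasing, for any fixed $\delta\in(0,t_1)$ we obtain
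\begin{equation}\label{eq:upper}
v_k(t)\le f_k(t)+\rho\delta
\end{equation}
for $t\le\delta$. We extend (\ref{eq:upper}) to $(\delta,t_1],(t_1,t_2],\dots$ in turn, treating the states on each interval in the order of (P2). Let $t'$ be the left end of the current interval.
\begin{itemize}
\item If $k\in S_1$ follows $j$, use $v_k(t)\le c_j+v_{d(j)}(t)$.
\item If $k\in S_1$ waits, use $v_k(t)\le r_k(t-t')+v_k(t')$. This holds because each move from $(k,t')$ can be made from $(k,t)$ at extra cost $r_k(t-t')$.
\item If $k\in S_2$, every move ends the play or leads to a configuration already treated. Thus $v_k(t)=(Bv)_k(t)\le(Bf)_k(t)+\rho\delta=f_k(t)+\rho\delta$.
\end{itemize}
Letting $\delta\downarrow0$ gives $v\le f$.
\end{proof}

\subsection{Bounding the number of event points}

Let $J$ be a finite interval of indices of pieces produced by \Sweep. Let $X(J)$ be the set of states whose slope is not constant on $J$, and let $R(J)$ be the set of slopes that these states take on $J$. By Lemma~\ref{lem:pieces}, $X(J)$ is empty only if $|J|\le1$. When it is non-empty, put
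\[
\theta=\min R(J),\qquad Y_i=\{k\in X(J): b^i_k=\theta\}\quad(i\in J).
\]

\begin{lemma}\label{lem:least}
Let $i\in J$ and $k\in Y_i$.
\begin{itemize}
\item[\rm(a)] If $k\in S_1$ and $k$ does not follow an action into $Y_i$ on piece $i$, then $k\in Y_h$ for all $h\ge i$ in $J$.
\item[\rm(b)] If $k\in S_2$ and no action of $k$ leads into $Y_i$, then $k\in Y_h$ for all $h\le i$ in $J$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The slope of $k$ is at least $\theta$ on $J$. If $k$ waits on piece $i$, then $r_k=\theta$ and we are done by (P1). Otherwise $k$ follows an action $j$ whose destination has slope $\theta$ on piece $i$ but is not in $Y_i$. So $d(j)\notin X(J)$, and $d(j)$ has slope $\theta$ on all of $J$. The gap of $j$ is then non-increasing on $J$, zero on piece $i$, and never negative. Hence it stays zero, and $k$ keeps slope $\theta$.

(b) Suppose not, and take the last $h<i$ with $b^h_k>\theta$. Since $r_k\le b^i_k=\theta$, state $k$ follows some action $j$ on piece $h$, and $b^h_{d(j)}>\theta$. Whether or not $d(j)$ lies in $X(J)$, its slope is then at least $\theta$ on all of $J$. So the gap of $j$ is zero on piece $h$ and non-increasing on pieces $h+1,\dots,i$. Hence it stays zero, and $b^i_{d(j)}=\theta$. But then $d(j)\in Y_i$, a contradiction.
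\end{proof}

By (P2), the first state of a non-empty $Y_i$, in the order of piece $i$, satisfies the hypothesis of (a) or (b). Thus:
\begin{itemize}
\item[$(*)$] {\em If $Y_i\ne\emptyset$, then some state of $X(J)$ has slope $\theta$ on every piece from $i$ to one of the two ends of $J$.}
\end{itemize}

\begin{theorem}\label{thm:count}
For an SPTG with $n$ states and $N$ distinct positive rates, \Sweep{} terminates, and its number of pieces $L$ satisfies
\[
L\le 2^n\binom{n+N}{n}\le 8^n
\qquad\text{and}\qquad
L\le\prod_{k\in S}(|A_k|+1).
\]
\end{theorem}
\begin{proof}
We show by induction on $p+q$, for $p,q\ge0$, that
\[
|X(J)|\le p\ \text{ and }\ |R(J)|\le q+1
\quad\Longrightarrow\quad
|J|\le 2^p\binom{p+q}{p}.
\]
This is clear if $X(J)$ is empty. Otherwise $p,q\ge1$. Let $J^-$ be the longest initial segment of $J$ throughout which some single state of $X(J)$ has slope $\theta$, and let $J^+$ be the longest such final segment. Either may be empty. The remaining indices form an interval $J^0$. Passing to a subinterval can only shrink $X$ and $R$. On $J^-$ and on $J^+$, the set $X$ loses a state. On $J^0$, the set $R$ loses $\theta$, by $(*)$. Therefore
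\[
|J|\le 2\cdot2^{p-1}\binom{p+q-1}{p-1}+2^p\binom{p+q-1}{p}=2^p\binom{p+q}{p}.
\]
Taking $p=n$ and $q=N\le n$ bounds every finite initial part of the run. This proves termination and the first bound.

For the second bound it suffices to show that no slope vector occurs twice, since the slope vector is determined by the choices of the states, and state $k$ has $|A_k|+1$ choices. Suppose that $b^h=b^i$ with $h<i$, and take $J=\{h,\dots,i\}$. Then $Y_h=Y_i$, and this set is non-empty by $(*)$. Let $k$ be its first state in the order of piece $h$. If $k\in S_1$, apply Lemma~\ref{lem:least}(a) at $h$. If $k\in S_2$, apply Lemma~\ref{lem:least}(b) at $i$. In both cases $k$ has slope $\theta$ on all of $J$, contradicting $k\in X(J)$.
\end{proof}

By Theorem~\ref{thm:correct} and Lemma~\ref{lem:pieces}, the pieces are exactly the maximal intervals on which all finite value functions are affine. So $L$ is the parameter of the introduction.

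\begin{theorem}\label{thm:sptg}
An SPTG with $n$ states and $m$ actions can be solved in time $O(n\log n+(m+n)L)$.
\end{theorem}
\begin{proof}
We solve $G_0$ and sort the rates once. In each round, $t_i$ is found by inspecting one affine gap per action. The slope game is solved in time $O(m+n)$ by the procedure of Lemma~\ref{lem:dijkstra}. Indeed, every finite candidate $(Bu)_k$ in that game equals either $r_k$ or the number assigned last, so the sorted list of rates and a stack can replace the heap.
\end{proof}

\section{Priced timed games}\label{sec:ptg}

\head{Formal definition of PTGs.}
A PTG has finitely many states and actions, with costs and rates as before. Each action $j$ has a guard $I_j\subseteq[0,\infty)$, a bounded interval whose ends may be open or closed. Some actions are {\em resets}. Let $E$ consist of $0$ and the endpoints of the guards, and let $M=\max E$. The clock now counts up. From the configuration $(k,x)$, with $0\le x\le M$, the owner of $k$ chooses $j\in A_k$ and a time $y\in I_j$ with $y\ge x$. The move costs $r_k(y-x)+c_j$. It leads to $(d(j),0)$ if $j$ is a reset, and to $(d(j),y)$ otherwise. As in \cite{HIM13}, we assume that every configuration has a move. This is again a priced game, with values $v_k(x)$. Let $D\subseteq S$ be the set of states entered by resets; a reset into $\bot$ is treated as an ordinary action.

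\begin{lemma}\label{lem:guards}
A PTG without resets can be solved by solving $|E|$ finite priced games and $|E|-1$ SPTGs on the same states. Each uses only the actions available at one time, and at most one exit per state.
\end{lemma}
\begin{proof}
At time $M$ nobody can wait, so $v(M)$ is the value vector of a finite priced game. Let $p<q$ be consecutive in $E$, and suppose that $v(q)$ is known.

Apply Lemma~\ref{lem:local} to the configurations with time in $(p,q)$. The moves from $(k,x)$ that act at time $q$ or later are the moves from $(k,q)$, at extra cost $r_k(q-x)$. They merge into a single move to $\bot$ of cost $r_k(q-x)+v_k(q)$. With $t=q-x$, what remains is the SPTG with horizon $q-p$, final costs $v(q)$, and the actions available on $(p,q)$. Solving it gives $v$ on $(p,q)$.

Now apply Lemma~\ref{lem:local} to the configurations with time $p$. For $x\in(p,q)$, the moves from $(k,p)$ that act at time $x$ or later merge into one of cost $r_k(x-p)+v_k(x)$. Letting $x\downarrow p$, all moves that act after $p$ merge into an exit of cost $\lim_{x\downarrow p}v_k(x)$, which is known. These exits and the actions available at $p$ form a finite priced game with value vector $v(p)$.
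\end{proof}

\begin{lemma}\label{lem:resets}
A PTG can be solved by solving $|D|+1$ PTGs without resets. Each arises by redirecting the resets to $\bot$ and changing their costs.
\end{lemma}
\begin{proof}
For $z\in[0,\infty]^D$, redirect each reset $j$ to $\bot$ at cost $c_j+z_{d(j)}$. Let $V(z)$ be the value function of the resulting game, and let $\Phi(z)$ be the vector of its values on $D$ at time $0$. Put $z^0=(\infty,\dots,\infty)$ and $z^{i+1}=\Phi(z^i)$. Since $\Phi$ is monotone, this sequence is non-increasing.

As all costs are non-negative, the cost of a play, truncated at a level $\lambda$, depends on $z$ only through $\min(z,\lambda)$. Truncation commutes with infima and suprema, so $\min(\Phi(z),\lambda)$ also depends only on $\min(z,\lambda)$. Suppose that $z^{i+1}\ne z^i$. Among the coordinates that drop, choose $k$ with $\lambda=z^{i+1}_k$ least. Then $\min(z^{i+1},\lambda)=\min(z^i,\lambda)$, so all later vectors have this same truncation, and coordinate $k$ never drops again. Thus in every step that changes the vector, some coordinate changes for the last time. It follows that $z^*=z^{|D|}$ satisfies $\Phi(z^*)=z^*$.

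Consequently $V(z^*)$ solves the optimality equations of the original game, and $V(z^*)\le v$. Conversely, if $z\ge v(0)$ on $D$, then $v\le Bv$ holds in the redirected game. So $v\le V(z)$, and in particular $\Phi(z)\ge v(0)$ on $D$. By induction, $v\le V(z^i)$ for all $i$. Hence $v=V(z^*)$.
\end{proof}

\begin{theorem}\label{thm:ptg}
Let $\Lambda=\min\{8^n,\prod_{k\in S}(|A_k|+1)\}$. A PTG with $n$ states and $m$ actions can be solved in time
\[
O\bigl((|D|+1)\,|E|\,\min(m,n^2)\,\Lambda\bigr)\ \le\ m\,8^n n^{O(1)},
\]
after $O(m\log m)$ preprocessing.\footnote{The preprocessing is absorbed in $m8^n n^{O(1)}$ unless $m>2^{8^n}$. Theorem 4.9 in the arXiv version of \cite{HIM13} prints a factor $n$ where we have $\min(m,n^2)$, although Theorem 3.12 there, from which it is deduced, has the number of actions as this factor. For the bound in terms of $12^n$ the difference is immaterial, as $n8^n=O(12^n)$. For the product bound we claim only the factor stated here.}
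\end{theorem}
\begin{proof}
Group the actions by source, destination, and whether they reset. At any time, only the available action of each group that is best for its owner matters. Sort $E$ and scan it, keeping one heap for each group. With $O(m\log m)$ total work on the heaps, this identifies the $O(\min(m,n^2))$ relevant actions at each point of $E$ and on each interval between consecutive points.

Lemmas \ref{lem:guards} and \ref{lem:resets} leave $O((|D|+1)|E|)$ finite priced games and SPTGs. By Lemma~\ref{lem:dijkstra} and Theorems \ref{thm:count} and \ref{thm:sptg}, each is set up and solved in time $O(\min(m,n^2)\Lambda)$; here we use $m\ge n$ and $\Lambda\ge2^n$. Finally, $|D|\le n$ and $|E|\le2m+1$.
\end{proof}

\section{Concluding remarks}

The bound on the number of event points uses only properties (P1) and (P2) of the value functions, and not the way in which they were computed. With a fixed number of distinct rates it gives $L\le2^n n^{O(1)}$. With rates in $\{0,1\}$ it gives $L\le2^n$, because slope vectors do not repeat. The examples of \cite{FIS20} use these two rates and have on the order of $2^{n/2}$ pieces. The true base of the exponential for general SPTGs therefore lies between $\sqrt2$ and $8$, and we leave its value open.

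\end{document}
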